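\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rk}{rk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\numberwithin{equation}{section}

\begin{document}

\title[Direct images near half-integral slopes]{Stability of direct images of general bundles near half-integral slopes}
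\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a morphism of degree $n$ between smooth complex curves, with $Y$ of genus $g\geq 2$. Beauville conjectured that $f_*L$ is stable for a general line bundle $L$, and he proved it when the slope of $f_*L$ is close to an integer. We prove the conjecture, for every $f$, when the slope has distance less than $g/n$ from a half-integer. We then extend the result to general bundles of any rank. The conjecture for the remaining slopes is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the stability of direct images under a finite morphism of curves. Let $f\colon X\to Y$ be a morphism of degree $n$ between smooth projective complex curves and assume that $Y$ has genus $g\geq 2$. The direct image of a line bundle on $X$ is a vector bundle of rank $n$ on $Y$. If it is stable for a general line bundle, $f_*$ defines a rational map from the Jacobian of $X$ to a moduli space of stable bundles on $Y$. Maps of this kind have been a basic tool in the theory of generalized theta functions since \cite{BNR} (see \cite{Bea06} for a survey).
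\vspace{2mm}

Beauville conjectured that, for \emph{every} $f$, the direct image of a general vector bundle is stable (see \cite{Bea00} and \cite[Section 6]{Bea06}). He proved this when $f$ is \'etale and, for arbitrary $f$, for line bundles with $|\chi(L)|<g+g^2/n$. Coskun, Larson and Vogt proved the conjecture for a general member of any component of the Hurwitz space of covers of $Y$ (see \cite{CLV24}). For arbitrary covers it is recorded as open in \cite{CLV26}.

The problem depends only on $\chi(L)$ modulo $n$, so Beauville's theorem concerns the slopes which are close to an integer. When the slope is exactly a half-integer, \emph{semi}stability follows from Raynaud's theorem on theta divisors of rank two bundles (see \cite{Ray}).
\vspace{2mm}

Here we treat a whole interval of slopes around each half-integer, with no assumption on the curves, on the degree or on the ramification. Our main result (see Theorem \ref{THM:rankone}) says that $f_*L$ is stable for a general $L$ whenever
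$$|2\chi(L)-mn|\leq 2g-1\quad\mbox{for some odd integer } m.$$
For large $n$ these are the values of $\chi(L)$ which are farthest from those covered by Beauville's theorem, and there are about as many of them. We do not prove the whole conjecture: for fixed $g$ and large $n$, most classes modulo $n$ lie outside both intervals.
\vspace{2mm}

In Section \ref{SEC:prel} we collect the facts that we need on direct images and special divisors. The core of the paper is Section \ref{SEC:double}. We pull back an \'etale double cover of $Y$ to $X$ and we consider the divisors contained in the zero locus of an anti-invariant differential. We bound the dimension of the set of their classes which lie in a translate of a certain abelian subvariety (see Propositions \ref{PROP:first} and \ref{PROP:second}). The decomposition of such a divisor which we use is the one of Mumford's study of the theta divisor of a Prym variety (see \cite{Mum}). The idea of adding a family of divisors to itself comes from \cite{AH}. \'Etale double covers were applied to rank two bundles of odd degree in \cite{Bea91}.
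\vspace{2mm}

In Section \ref{SEC:def} we show, by a standard first order argument, that a destabilizing subbundle of a general direct image produces many divisors of this kind. In Section \ref{SEC:main} we compare the two estimates. Finally, we pass to bundles of any rank (see Theorem \ref{THM:main}) and we deduce the conjecture in rank $r$ for covers of degree at most $4r(g-1)+5$ (see Corollary \ref{COR:small}).

\section{Preliminaries and auxiliary results}
\label{SEC:prel}

We work over $\C$. Curves are smooth, projective and connected. For a curve $C$ we denote by $J(C)$ its Jacobian and by $C^{(b)}$ its $b$-th symmetric product.

\subsection{Covers and direct images}
Let $f\colon X\to Y$ be a morphism of degree $n$. Throughout the paper $g\geq 2$ is the genus of $Y$ and $h$ is the genus of $X$. By the Riemann--Hurwitz formula we have
\begin{equation}
\label{EQ:RH}
h-1\geq n(g-1).
\end{equation}
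A bundle $E$ on $Y$ is stable if and only if $\chi(F)/\rk F<\chi(E)/\rk E$ for every nonzero proper subbundle $F$. For a line bundle $L$ on $X$ and a point $y\in Y$ we have $\chi(f_*L)=\chi(L)$ and
\begin{equation}
\label{EQ:sym}
f_*(L\otimes f^*\OO_Y(y))\simeq (f_*L)(y),\qquad f_*(\omega_X\otimes L^{-1})\simeq (f_*L)^*\otimes\omega_Y.
\end{equation}
Hence the stability of $f_*L$, for $L$ general with $\chi(L)=\chi$, depends only on $\pm\chi$ modulo $n$.

We say that $f$ is \emph{genuinely ramified} if it is surjective on fundamental groups. In this case, for any connected \'etale cover $Y'\to Y$, the fibre product $X\times_YY'$ is connected and genuinely ramified over $Y'$. Any $f$ is a genuinely ramified morphism followed by an \'etale one. The \'etale part will be handled by the following variant of the \'etale case of \cite{Bea00}.

\begin{lemma}
\label{LEM:etale}
Let $\rho\colon C\to Y$ be a connected finite \'etale cover and let $W$ be a stable bundle on $C$. Then $\rho_*(W\otimes\alpha)$ is stable for a general $\alpha\in J(C)$.
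\end{lemma}

\begin{proof}
Set $U=W\otimes\alpha$. A bundle is polystable if and only if its pull-back under a finite morphism of curves is polystable (see \cite[Lemma 3.2.3]{HL}). On the Galois closure of $\rho$, the bundle $\rho_*U$ becomes a direct sum of pull-backs of $U$, all with the same slope. So $\rho_*U$ is polystable and it is enough to show that it is simple. Since $\rho$ is \'etale, adjunction and base change give
$$\End(\rho_*U)=\bigoplus_{\Gamma}\Hom(p_2^*W,\,p_1^*W\otimes\beta),\qquad \beta=p_1^*\alpha\otimes p_2^*\alpha^{-1},$$
where $\Gamma$ runs over the components of $C\times_YC$ and $p_1,p_2\colon\Gamma\to C$ are the projections. The diagonal contributes $\End(W)=\C$.

Let $\Gamma$ be another component. The bundles $p_1^*W$ and $p_2^*W$ are polystable of the same slope. So the corresponding summand vanishes unless $W_2\simeq W_1\otimes\beta$ for some stable summands $W_i$ of $p_i^*W$. Taking determinants, we see that this happens for finitely many $\beta$ only. It remains to check that the homomorphism $\alpha\mapsto\beta$ is not zero. Otherwise its dual $\Nm_{p_1}-\Nm_{p_2}$ is zero, so the class of $p_1(t)-p_2(t)$ does not depend on $t\in\Gamma$. As $C$ has genus at least $2$, the only curve contracted by the difference map $C\times C\to J(C)$ is the diagonal. Then $p_1=p_2$, a contradiction.
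\end{proof}

\subsection{Special divisors}
We will use Martens' theorem in the following form. It is \cite[Ch.~IV, Theorem 5.1]{ACGH} when $b\leq h-1$ and $a\geq 2$, it is obvious when $a=1$, and the other cases follow by Serre duality.

\begin{theorem}
\label{THM:Martens}
Let $X$ be a curve of genus $h\geq 3$ and let $a\geq 1$. The set of line bundles of degree $b$ on $X$ with $h^0=a$ and $h^1\neq 0$ has dimension at most $b-2a+2$.
\end{theorem}

\begin{lemma}
\label{LEM:general}
Let $\eta\neq\OO_X$ be a line bundle of degree zero on $X$ and let $\cD\subseteq X^{(b)}$ be an irreducible closed subvariety of dimension $w$. Then, for a general $D\in\cD$, the following hold:
\begin{enumerate}[(a)]
\item if $w\leq h-1$, then $h^0(\eta(D))\leq b-w$;
\item if $w\geq h-1$, then $h^1(\eta(D))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $x\in X$ the divisor $x+X^{(b-1)}$ is ample on $X^{(b)}$ (see \cite[Ch.~VII, Proposition 2.2]{ACGH}). So, if $w\geq 1$, it meets $\cD$ in a nonempty set of dimension at least $w-1$. By induction, every $D_0\in X^{(w)}$ is contained in some member $D_0+D_1$ of $\cD$. We choose $D_0$ general. As $h^0(\eta)=0$ and $h^1(\eta)=h-1$, we have $h^0(\eta(D_0))=0$ in case (a) and $h^1(\eta(D_0))=0$ in case (b). Since $\deg D_1=b-w$, the statements hold for $D_0+D_1$. We conclude by semicontinuity.
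\end{proof}

\subsection{Twisted Brill--Noether loci}
For a nonzero vector bundle $Q$ on a curve $C$ we set
$$\Sigma(Q)=\{\alpha\in J(C)\,|\, h^1(Q\otimes\alpha)\neq 0\}.$$
The following facts do not require any stability of $Q$. Part (a) is a special case of Ghione's theorem \cite{Ghi}; it also follows from the results of \cite{FL} on degeneracy loci (see \cite{Laz}). For part (b) see \cite{Ray}.

\begin{theorem}
\label{THM:Ghione}
Let $Q$ be a nonzero vector bundle on a curve $C$ of genus $\gamma$.
\begin{enumerate}[(a)]
\item If $0\leq\chi(Q)\leq\gamma-1$, then $\Sigma(Q)$ is nonempty, of codimension at most $\chi(Q)+1$.
\item If $\chi(Q)=0$, then $\Sigma(Q)$ is either $J(C)$ or the support of an ample divisor.
\end{enumerate}
\end{theorem}

\section{Anti-invariant differentials on \'etale double covers}
\label{SEC:double}

Let $f\colon X\to Y$ be genuinely ramified of degree $n\geq 2$, so that $h\geq 3$. We fix a connected \'etale double cover $\pi\colon Y'\to Y$, defined by a line bundle $\eta_Y$ of order two. We set $X'=X\times_YY'$ and we denote by
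$$p\colon X'\to X,\qquad f'\colon X'\to Y'$$
the projections. Then $p$ is the connected \'etale double cover defined by $\eta=f^*\eta_Y\neq\OO_X$; let $\sigma$ be its involution. The curves $Y'$ and $X'$ have genus $2g-1$ and $2h-1$. The space of differentials on $X'$ which are anti-invariant under $\sigma$ is $H^0(\omega_X\otimes\eta)$. Their divisors are the divisors $p^*\Delta$ with $\Delta\in|\omega_X\otimes\eta|$.

We consider the abelian subvariety
$$A=p^*J(X)+f'^*J(Y')\subseteq J(X').$$
Its tangent space is $H^1(\OO_X)\oplus f^*H^1(\eta_Y)$ and $f^*$ is injective in cohomology, so
\begin{equation}
\label{EQ:dimA}
\dim A=h+g-1,\qquad \dim A/p^*J(X)=g-1.
\end{equation}

\begin{definition}
\label{DEF:Omega}
For $j\geq 0$, we denote by $\Omega_j\subseteq\Pic^{2h-2-j}(X')$ the set of classes of effective divisors $D'$ such that $D'\leq p^*\Delta$ for some $\Delta\in|\omega_X\otimes\eta|$. We say that an effective divisor $B$ on $X'$ is {\bf simple} if $B$ and $\sigma(B)$ have disjoint supports.
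\end{definition}

The pairs $(D',\Delta)$ form a projective set, so $\Omega_j$ is closed. Our aim is to bound its intersection with a translate of $A$. We begin with two lemmas on families of simple divisors.

\begin{lemma}
\label{LEM:tangent}
Let $u\colon X'^{(b)}\to\Pic^b(X')/p^*J(X)$ be the natural map and let $B\in X'^{(b)}$ be simple. Then the kernel of the differential of $u$ at $B$ has dimension $h^0(\eta(p_*B))$.
\end{lemma}

\begin{proof}
Set $D=p_*B$. The transpose of the differential is the restriction of anti-invariant differentials to $B$. As $B$ is simple, we have $p^*\Delta\geq B$ if and only if $\Delta\geq D$. So the kernel of the transpose is $H^0(\omega_X\otimes\eta(-D))$, and the differential has rank $h-1-h^1(\eta(D))$. By Riemann--Roch this is $b-h^0(\eta(D))$.
\end{proof}

\begin{lemma}
\label{LEM:sum}
Let $\cB\subseteq X'^{(b)}$ be an irreducible closed subvariety whose general member is simple. Assume that the classes of the members of $\cB$ lie in a translate of $A$ and that $g\,(\lfloor b/2\rfloor+1)\leq h-1$. Then $\dim\cB\leq b/2$.
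\end{lemma}

\begin{proof}
Assume the contrary. We can replace $\cB$ by a subvariety passing through a simple divisor, so we may suppose that $\cB$ has dimension exactly $w=\lfloor b/2\rfloor+1$. Let
$$\cB_g=\{B_1+\dots+B_g\,|\,B_i\in\cB\}\subseteq X'^{(gb)}.$$
The addition map is finite, so $\cB_g$ is irreducible of dimension $gw$.

We claim that its general member is simple. Let $B_1\in\cB$ be simple and let $x$ be a point of $B_1$. The members of $\cB$ containing $\sigma(x)$ form a closed subset, which is proper as it misses $B_1$. Hence a general $B_2\in\cB$ is disjoint from $\sigma(B_1)$, and the claim follows.

Let $a$ be the value of $h^0(\eta(p_*B))$ at a general $B\in\cB_g$. The classes of the members of $\cB_g$ lie in a translate of $A$, so $\dim u(\cB_g)\leq g-1$ by \eqref{EQ:dimA}. Then Lemma \ref{LEM:tangent} yields
$$gw\leq a+g-1.$$
On the other hand, $p_*\colon X'^{(gb)}\to X^{(gb)}$ is finite, so $p_*\cB_g$ has dimension $gw\leq h-1$. By Lemma \ref{LEM:general}(a) we have $a\leq gb-gw$. The two inequalities give $g(2w-b)\leq g-1$. This is impossible, since $2w-b\geq 1$.
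\end{proof}

Now let $T\subseteq\Pic^{2h-2-j}(X')$ be a translate of $A$ and let $\cZ$ be an irreducible component of $\Omega_j\cap T$. Any effective divisor on $X'$ can be written in a unique way as $p^*R+B$, with $R$ effective and $B$ simple. Moreover, $p^*R+B\leq p^*\Delta$ if and only if $R+p_*B\leq\Delta$. Hence there are integers $z,b,a\geq 0$, with
\begin{equation}
\label{EQ:degrees}
2z+b=2h-2-j,
\end{equation}
and an irreducible locally closed subset $\cS\subseteq X^{(z)}\times X'^{(b)}$ with the following properties:
\begin{enumerate}[(i)]
\item the map $(R,B)\mapsto\OO_{X'}(p^*R+B)$ sends $\cS$ onto a dense subset of $\cZ$;
\item for all $(R,B)\in\cS$, the divisor $B$ is simple and $h^0(\eta(p_*B))=a$;
\item for all $(R,B)\in\cS$, the divisor $R$ is contained in a member of $|\omega_X\otimes\eta(-p_*B)|$.
\end{enumerate}
We denote by $\cB^\circ$ the image of $\cS$ in $X'^{(b)}$ and by $\cB$ its closure. As $A$ contains $p^*J(X)$, the classes of the members of $\cB$ lie in a translate of $A$. By (iii) and Riemann--Roch we have
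\begin{equation}
\label{EQ:special}
h^1(\eta(p_*B))=h-1-b+a\geq 1\qquad\mbox{for all } B\in\cB^\circ.
\end{equation}

\begin{proposition}
\label{PROP:first}
With the above notations, $\cZ$ has codimension at least $g+1$ in $T$.
\end{proposition}

\begin{proof}
Let $w=\dim\cB=\dim p_*\cB$. By \eqref{EQ:special} and Lemma \ref{LEM:general}(b) we have $w<h-1$, so $a\leq b-w$ by Lemma \ref{LEM:general}(a). By (iii) and \eqref{EQ:special}, the fibres of $\cS\to\cB^\circ$ have dimension at most $h-2-b+a$. Hence
$$\dim\cZ\leq\dim\cS\leq w+h-2-b+a\leq h-2,$$
and we conclude by \eqref{EQ:dimA}.
\end{proof}

\begin{proposition}
\label{PROP:second}
Assume that $j\leq 2g-1$ and $h-1\geq g(3g-2)$. Then $\cZ$ has codimension at least $j+1$ in $T$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the image of $\cB^\circ$ in $\Pic^b(X')$ and set $v=\dim\Lambda$. By (i) we have $\dim\cZ\leq z+v$. Assume by contradiction that $\dim\cZ\geq h+g-1-j$. Then \eqref{EQ:degrees} gives
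\begin{equation}
\label{EQ:lower}
2v\geq b+2g-j\geq b+1.
\end{equation}
We claim that
\begin{equation}
\label{EQ:upper}
v\leq g-1+\frac{b+2}{3}.
\end{equation}
By \eqref{EQ:dimA}, there is a translate of $p^*J(X)$ which meets $\Lambda$ in a nonempty set $\Lambda_0$ of dimension $v_0\geq v-(g-1)$. The preimage of $\Lambda_0$ in $\cB^\circ$ lies in a fibre of $u$, so $v_0\leq a$ by Lemma \ref{LEM:tangent}. If $a=0$, the claim follows. Let $a\geq 1$. The norm map of $p$ is finite on any translate of $p^*J(X)$, since $\Nm_p\circ p^*$ is multiplication by $2$. Hence the line bundles $\eta(p_*B)$, for $B\in\cB^\circ$, form a set of dimension at least $v_0$. By \eqref{EQ:special} and Theorem \ref{THM:Martens} we obtain $v_0\leq b-2a+2$. So $3v_0\leq v_0+2a\leq b+2$, which proves \eqref{EQ:upper}.

From \eqref{EQ:lower} and \eqref{EQ:upper} we get $b\leq 6g-5$. Therefore
$$g\,(\lfloor b/2\rfloor+1)\leq g(3g-2)\leq h-1$$
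and Lemma \ref{LEM:sum} applies to $\cB$. It yields $v\leq\dim\cB\leq b/2$, which contradicts \eqref{EQ:lower}.
\end{proof}

\section{Destabilizing subbundles and first order deformations}
\label{SEC:def}

Let $f\colon X\to Y$ be genuinely ramified of degree $n\geq 2$. For an integer $\chi$ we denote by $P_\chi$ the component of $\Pic(X)$ parametrizing line bundles with Euler characteristic $\chi$. For $L\in P_\chi$ and $\xi\in H^1(\OO_X)$, let $L_\xi$ be the corresponding deformation of $L$ over $\C[\varepsilon]/(\varepsilon^2)$.

\begin{definition}
A subbundle $F\subset f_*L$ is {\bf persistent} if, for every $\xi\in H^1(\OO_X)$, it extends to a subbundle of $f_*L_\xi$.
\end{definition}

\begin{lemma}
\label{LEM:persistent}
Assume that $f_*L$ is not stable for any $L\in P_\chi$. Then, for a general $L\in P_\chi$, there is a persistent subbundle $F\subset f_*L$ of some rank $k$, with $0<k<n$ and $\chi(F)\geq k\chi/n$.
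\end{lemma}

\begin{proof}
Let $\mathcal{L}$ be a Poincar\'e bundle on $X\times P_\chi$ and consider the relative Quot scheme of $(f\times\mathrm{id})_*\mathcal{L}$ over $P_\chi$. The locally free quotients whose kernel satisfies the numerical conditions of the statement form an open subscheme, with countably many irreducible components. By hypothesis it surjects onto $P_\chi$, so one of these components dominates $P_\chi$. We give it the reduced structure. By generic smoothness it has a dense open subset which is smooth over $P_\chi$. At a point $(L,F)$ of this subset every tangent vector of $P_\chi$ lifts, so $F$ is persistent.
\end{proof}

In the rest of this section $\pi\colon Y'\to Y$ is a connected \'etale cover of any degree $q\geq 1$. As before, we denote by $p$ and $f'$ the projections from $X'=X\times_YY'$ to $X$ and $Y'$. For $L\in P_\chi$ and $N\in\Pic^{-m}(Y')$ we set
$$M=p^*L\otimes f'^*N.$$
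By base change we have $f'_*M=\pi^*(f_*L)\otimes N$. In particular $\chi(M)=q\chi-mn$.

\begin{lemma}
\label{LEM:trace}
Let $F\subset f_*L$ be a persistent subbundle with quotient $Q$. Assume that
\begin{equation}
\label{EQ:both}
H^0(\pi^*F\otimes N)\neq 0\qquad\mbox{and}\qquad H^1(\pi^*Q\otimes N)\neq 0.
\end{equation}
Then there are nonzero sections $s\in H^0(M)$ and $\lambda\in H^0(\omega_{X'}\otimes M^{-1})$ such that the differential $s\lambda$ is orthogonal to $p^*H^1(\OO_X)$.
\end{lemma}

\begin{proof}
Let $s$ be a nonzero element of $H^0(\pi^*F\otimes N)\subseteq H^0(M)$. We have an exact sequence
$$H^1(\pi^*F\otimes N)\xrightarrow{\ \iota\ }H^1(M)\to H^1(\pi^*Q\otimes N)\to 0.$$
So there is a nonzero linear form on $H^1(M)$ which vanishes on the image of $\iota$. By Serre duality it is a section $\lambda$ of $\omega_{X'}\otimes M^{-1}$.

Fix $\xi\in H^1(\OO_X)$. The bundle $p^*L_\xi\otimes f'^*N$ is an extension of $M$ by itself, and its connecting map $H^0(M)\to H^1(M)$ is the cup product with $p^*\xi$. Since $F$ is persistent, the direct image of this extension on $Y'$ contains, compatibly, an extension of $\pi^*F\otimes N$ by itself. By functoriality of connecting maps, $p^*\xi\cup s$ lies in the image of $\iota$. Hence
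$$\langle p^*\xi,\,s\lambda\rangle=\langle p^*\xi\cup s,\,\lambda\rangle=0.\qedhere$$
\end{proof}

\begin{lemma}
\label{LEM:exist}
Set $j=q\chi-mn$ and assume that $0\leq j\leq q(g-1)+1$. Let $F\subset f_*L$ be a subbundle of rank $k$, with $0<k<n$ and $\chi(F)\geq k\chi/n$, and let $Q$ be the quotient. Then the set of $N\in\Pic^{-m}(Y')$ satisfying \eqref{EQ:both} is nonempty, of codimension at most $\max\{j,2\}$.
\end{lemma}

\begin{proof}
The curve $Y'$ has genus $q(g-1)+1\geq 2$. We set
$$e=\chi(\pi^*F\otimes N)=q\chi(F)-mk\geq\frac{k}{n}\,j,$$
so that $\chi(\pi^*Q\otimes N)=j-e$. We distinguish two cases.

{\bf Case (a)}: $e\geq 1$. The first condition in \eqref{EQ:both} holds for all $N$. If $j-e<0$, so does the second. Otherwise $0\leq j-e\leq j-1\leq q(g-1)$. By Theorem \ref{THM:Ghione}(a) the second condition holds on a nonempty set of codimension at most $j$.

{\bf Case (b)}: $e=0$. Then $j=0$ and both bundles have Euler characteristic zero. By Theorem \ref{THM:Ghione}(b), each condition holds either everywhere or on the support of an ample divisor. As $\Pic^{-m}(Y')$ has dimension at least $2$, the two loci meet, in codimension at most $2$.
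\end{proof}

\section{On the stability of the general direct image}
\label{SEC:main}

We can now prove our main result. Part (a) below is due to Beauville, apart from the presentation; we include it since it is needed for part (b) and its proof is immediate at this point.

\begin{theorem}
\label{THM:rankone}
Let $f\colon X\to Y$ be a morphism of degree $n$, with $Y$ of genus $g\geq 2$, and let $L$ be a general line bundle on $X$ with $\chi(L)=\chi$. Then $f_*L$ is stable in each of the following cases:
\begin{enumerate}[(a)]
\item $|\chi-mn|\leq g$ for some integer $m$;
\item $|2\chi-mn|\leq 2g-1$ for some integer $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $f=\rho\circ f_0$, with $f_0\colon X\to C$ genuinely ramified and $\rho\colon C\to Y$ \'etale. The degree of $f_0$ divides $n$ and the genus of $C$ is at least $g$, so the hypothesis holds for $f_0$ too. If $f_{0*}L$ is stable, then by Lemma \ref{LEM:etale}
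$$f_*(L\otimes f_0^*\alpha)=\rho_*(f_{0*}L\otimes\alpha)$$
is stable for a general $\alpha\in J(C)$. As stability is an open condition, we can assume that $f$ is genuinely ramified. We can also assume $n\geq 2$.

In both cases we argue by contradiction, so we suppose that $f_*L$ is not stable for any $L\in P_\chi$. For a general $L$, let $F\subset f_*L$ be the persistent subbundle given by Lemma \ref{LEM:persistent}.
\vspace{2mm}

(a) By \eqref{EQ:sym} we can assume $0\leq\chi\leq g$. We apply Lemmas \ref{LEM:exist} and \ref{LEM:trace} with $q=1$ and $m=0$. We obtain a nonzero differential $s\lambda$ on $X$ which is orthogonal to $H^1(\OO_X)$. This is impossible by Serre duality.
\vspace{2mm}

(b) By (a) and \eqref{EQ:sym} we can assume that $n/2\leq\chi\leq n-g-1$. Then $m$ must be odd, and the least value of $|2\chi-mn|$ for $m$ odd is attained at $m=1$. So $j=2\chi-n$ satisfies
\begin{equation}
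\label{EQ:j}
0\leq j\leq 2g-1,\qquad j\leq n-2g-2.
\end{equation}
We choose a connected \'etale double cover $\pi\colon Y'\to Y$ and we use the notations of Section \ref{SEC:double}. Consider the map
$$\tau\colon P_\chi\times\Pic^{-1}(Y')\to\Pic^{2h-2-j}(X'),\qquad (L,N)\mapsto\omega_{X'}\otimes(p^*L\otimes f'^*N)^{-1}.$$
Its image $T$ is a translate of $A$, and all its fibres over $T$ have the same dimension.

Let $L$ be general and let $N$ satisfy \eqref{EQ:both}. The orthogonal of $p^*H^1(\OO_X)$ in $H^0(\omega_{X'})$ is the space of anti-invariant differentials. So, by Lemma \ref{LEM:trace}, the line bundle $\tau(L,N)$ has a nonzero section $\lambda$ whose divisor is contained in the divisor of a nonzero anti-invariant differential. In other words, $\tau(L,N)\in\Omega_j$. By Lemma \ref{LEM:exist}, the closed set $\tau^{-1}(\Omega_j)$ dominates $P_\chi$ and has codimension at most $\max\{j,2\}$. Hence $\Omega_j\cap T$ has an irreducible component $\cZ$ of codimension at most $\max\{j,2\}$ in $T$.

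If $j\leq g$, then $\max\{j,2\}\leq g$ and this contradicts Proposition \ref{PROP:first}. If $j\geq g+1$, then $n\geq 3g+3$ by \eqref{EQ:j}. By \eqref{EQ:RH} we get
$$h-1\geq(3g+3)(g-1)=3g^2-3\geq g(3g-2).$$
So Proposition \ref{PROP:second} applies and $\cZ$ has codimension at least $j+1$. This is again a contradiction.
\end{proof}

\begin{remark}
The slope of $f_*L$ is $\chi/n+g-1$. So condition (b) says exactly that its distance from $\frac12\Z$ is less than $g/n$.
\end{remark}

In higher rank the admissible range of Euler characteristics grows linearly with the rank.

\begin{theorem}
\label{THM:main}
Let $f\colon X\to Y$ be a morphism of degree $n$, with $Y$ of genus $g\geq 2$. Let $V$ be a general stable bundle on $X$ of rank $r$ with $\chi(V)=\chi$. Assume that, for some integer $m$, we have
$$|\chi-mn|\leq r(g-1)+1\qquad\mbox{or}\qquad|2\chi-mn|\leq 2r(g-1)+1.$$
Then $f_*V$ is stable.
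\end{theorem}

\begin{proof}
Let $f_0\colon X\to C$ be as in the previous proof and let $C_r\to C$ be a connected \'etale cover of degree $r$. The curve $X_r=X\times_CC_r$ is connected. We denote by $\varphi\colon X_r\to C_r$ and $\psi\colon X_r\to X$ the projections, and by $\rho\colon C_r\to Y$ the induced \'etale cover. The degree of $\varphi$ divides $n$ and the genus of $C_r$ is at least $r(g-1)+1$. By Theorem \ref{THM:rankone} there is a line bundle $L$ on $X_r$, with $\chi(L)=\chi$, such that $\varphi_*L$ is stable. For $\alpha\in J(C_r)$ we set
$$V_\alpha=\psi_*(L\otimes\varphi^*\alpha).$$
It is a bundle of rank $r$ on $X$ with $\chi(V_\alpha)=\chi$. By Lemma \ref{LEM:etale}, $f_*V_\alpha=\rho_*(\varphi_*L\otimes\alpha)$ is stable for a general $\alpha$. Then $V_\alpha$ is stable too, since the direct image of a destabilizing subbundle would destabilize $f_*V_\alpha$. The moduli space of stable bundles of given rank and degree on $X$ is irreducible, so we conclude by openness of stability.
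\end{proof}

\begin{corollary}
\label{COR:small}
If $n\leq 4r(g-1)+5$, the direct image of a general stable bundle of rank $r$ and of any degree is stable.
\end{corollary}

\begin{proof}
Set $\gamma=r(g-1)+1$, so that $n\leq 4\gamma+1$, and let $\chi_0\in\{0,\dots,n-1\}$ be the residue of $\chi$ modulo $n$. If the first condition of Theorem \ref{THM:main} fails, then $\gamma+1\leq\chi_0\leq n-\gamma-1$. Hence $|2\chi_0-n|\leq n-2\gamma-2\leq 2\gamma-1$ and the second condition holds.
\end{proof}

\begin{remark}
The results of Section \ref{SEC:def} hold for \'etale covers of any degree $q$, so they apply to slopes close to a fraction with any denominator. The estimates of Section \ref{SEC:double} rely on the fact that, for $q=2$, the divisor of a differential orthogonal to $p^*H^1(\OO_X)$ is a pull-back from $X$. This fails for $q\geq 3$, and we have no substitute for them in that case.
\end{remark}

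\end{document}
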